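\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\noindent\textbf{Proof: }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The forcing numbers of perfect matchings in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
The forcing number of a perfect matching is the least number of its edges that lie together in no other perfect matching. Diwan [Discrete Math. 342 (2019) 1060--1062] proved that in the $n$-dimensional hypercube it is always at least $2^{n-2}$. We show that the forcing number of almost every perfect matching, and also the maximum forcing number, is $2^{n-1}-\Theta(2^n/\sqrt n)$. For large $n$ and every integer $k$ from $2^{n-2}$ to $(1-3/\sqrt n)2^{n-1}$, we show that between $(n/3)^k$ and $(4n)^k$ perfect matchings have forcing number exactly $k$. This includes the case of equality in Diwan's theorem. Finally, every integer from the minimum to the maximum is a forcing number, with the possible exception of the last $\exp(n^{2/3+o(1)})$ values.

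\section{Introduction}

A \emph{forcing set} of a perfect matching $M$ in a graph is a subset of $M$ that is contained in no other perfect matching. The \emph{forcing number} $f(M)$ is the size of a smallest forcing set. We write $Q_n$ for the $n$-dimensional hypercube, where $n\ge2$, and $F(Q_n)$ for the largest forcing number of a perfect matching in it. Throughout, $N=2^{n-1}$ is the number of edges in such a matching.

The notion goes back to Harary et al.~\cite{HKZ}. Pachter and Kim~\cite{PK} conjectured that $f(M)\ge N/2$ for all perfect matchings $M$ of $Q_n$. Riddle~\cite{R} settled the case of even $n$, and Diwan~\cite{D} proved the whole conjecture by a rank argument. That argument has since been carried over to other Cartesian products; see~\cite{SZ,TZ}. Much less is known about the values above the minimum. Adams et al.~\cite{AMM} showed that, for $n\ge5$, all integers from $N/2$ to $9N/16$ occur. A counting argument of Alon (see~\cite{R}) gives perfect matchings with forcing number $(1-o(1))N$. The best bounds on the maximum that we know of are
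\[
\Big(1-\frac{\ln(2e)}{\ln n}\Big)N\;\le\;F(Q_n)\;\le\;\Big(1-\frac1n\Big)N,
\]
due to Adams et al.~\cite{AMM} and to Liu, Diwan and Zhang~\cite{LDZ}, respectively.

Diwan's bound is attained, so it cannot be raised for all perfect matchings at once. In this paper, we find how far it can be raised for a typical one, and how often each smaller value occurs. We first show that almost every perfect matching of $Q_n$ satisfies
\[
\Big(1-\frac{e+o(1)}{\sqrt n}\Big)N\;\le\;f(M)\;\le\;\Big(1-\frac{\sqrt3/2-o(1)}{\sqrt n}\Big)N,
\]
and that the upper bound has no exceptions (Theorem~\ref{bounds}). This improves both bounds on $F(Q_n)$, and determines $N-F(Q_n)$ up to a constant factor. Next, for every $k$ from $N/2$ up to essentially the lower bound just stated, we show that $(\Theta(n))^k$ perfect matchings have forcing number exactly $k$ (Theorem~\ref{count}). In particular, of the $n^{(1+o(1))N}$ perfect matchings, $n^{(1/2+o(1))N}$ attain Diwan's bound. Lastly, we extend the interval of Adams et al., which covers about an eighth of the range from $N/2$ to $F(Q_n)$, to all but $N^{o(1)}$ values in that range (Theorem~\ref{gaps}).

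\section{Hypercube}

We begin with some facts that hold in any graph. Let $V(A)$ be the set of vertices covered by a matching $A$. Following Golumbic et al.~\cite{GHL}, call $A$ \emph{uniquely restricted} if it is the only perfect matching of the subgraph induced by $V(A)$. Equivalently, there is no $A$-alternating cycle. For any matching $M$, let $u(M)$ be the largest size of a uniquely restricted subset of $M$. If $M$ is perfect, then $S\subseteq M$ is a forcing set exactly when $M\setminus S$ is uniquely restricted, so
\[
f(M)=|M|-u(M).
\]
Subsets of uniquely restricted matchings are uniquely restricted. Hence, whenever $M\cup M'$ is a matching,
\begin{equation}\label{sub}
u(M)\le u(M\cup M')\le u(M)+u(M').
\end{equation}

A \emph{switch} replaces two matching edges that are opposite in a 4-cycle by the other two edges of the cycle. The following lemma is due to Afshani et al.~\cite{AHM}.

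\begin{lem}\label{switch}
If a sequence of switches turns a perfect matching $M$ into $M'$, then $u$ takes every integer value between $u(M)$ and $u(M')$ along the sequence.
\end{lem}

\begin{pf}
A uniquely restricted set contains at most one of the two edges removed by a switch. So a switch lowers $u$ by at most one, and the same holds for the reverse switch.
\end{pf}

Now consider $Q_n$, whose vertices are the binary strings of length $n$, with an edge between strings at Hamming distance one. A string $z$ is \emph{even} or \emph{odd} according to the parity of its number $|z|$ of ones. A \emph{half} $H$ is the set of strings with a prescribed value in a prescribed position, and $\bar H$ is its complement. Let $D_H$ be the set of edges that join an even vertex of $H$ to a vertex of $\bar H$. The $2n$ sets $D_H$ partition the edges of $Q_n$. Each is an induced matching of size $N/2$: its edges are disjoint, and no other edge has both ends in $V(D_H)$.

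\begin{lem}\label{cut}
Let $A$ be a matching in $Q_n$ and $H$ a half. Suppose that
\begin{enumerate}
\item[(i)] no $A$-alternating cycle lies inside $H$ or inside $\bar H$,
\item[(ii)] $A$ contains no edge of $D_{\bar H}$, and
\item[(iii)] every edge of $D_H$ with both ends in $V(A)$ belongs to $A$.
\end{enumerate}
Then $A$ is uniquely restricted.
\end{lem}

\begin{pf}
Traverse an alternating cycle so that the edges of $A$ lead from even to odd vertices. By (i), some step leads from $\bar H$ into $H$. If it starts at an even vertex, it contradicts (ii). If it starts at an odd vertex, it contradicts (iii).
\end{pf}

We use two known counting results. By the van der Waerden inequality, proved by Egorychev~\cite{E} and Falikman~\cite{Fa}, an $n$-regular bipartite graph on $2N$ vertices has at least $n^NN!/N^N\ge(n/e)^N$ perfect matchings. Next, let $Z_G(\lambda)=\sum_J\lambda^{|J|}$, where $J$ runs over all matchings of $G$. Davies et al.~\cite{DJPR} proved that every $n$-regular graph $G$ on $2N$ vertices satisfies
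\begin{equation}\label{djpr}
Z_G(\lambda)\le Z_{K_{n,n}}(\lambda)^{N/n}\qquad\mbox{for all }\lambda>0.
\end{equation}
Part (b) of the next theorem follows Alon's plan of comparing the number of perfect matchings with the number of possible forcing sets. The gain comes from using (\ref{djpr}). Put
\[
\beta_n=\frac{e}{\sqrt n}+\frac{\ln n}{n}.
\]

\begin{thm}\label{bounds}
(a) Every perfect matching $M$ of $Q_n$ satisfies
\[
f(M)\le\Big(1-\frac{1}{2+2\sqrt{n/3}}\Big)N.
\]
(b) For $n\ge4$, all but a proportion at most $e^{-N/n}$ of the perfect matchings $M$ of $Q_n$ satisfy $f(M)>(1-\beta_n)N$.
\end{thm}

\begin{pf}
(a) A \emph{chord} of a set $A\subseteq M$ is an edge outside $M$ with both ends in $V(A)$. Let $c(A)$ be the number of chords, and let $\mu=1/\sqrt{12n}$. Choose a uniquely restricted $A\subseteq M$ that maximizes $|A|-\mu c(A)$. Write $a=|A|$ and $c=c(A)$, and note that $a\ge1$. For $g\in A$, let $d(g)$ be the number of chords that meet $g$. Each chord meets two edges of $A$, so $\sum_g d(g)=2c$.

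For every half $H$, we obtain a random set $A_H\subseteq M$ from $A$ in three steps.
\begin{enumerate}
\item For each chord of $A$ in $D_H$, toss an independent fair coin to select one of the two edges of $A$ that it meets, and delete that edge.
\item Delete the edges of $A\cap D_{\bar H}$.
\item Add all edges of $M\cap D_H$.
\end{enumerate}
Conditions (i) and (ii) of Lemma~\ref{cut} hold for $A_H$, since all added edges belong to $D_H$. An edge of $D_H\setminus M$ meets no added edge, so by the first step it cannot have both ends in $V(A_H)$. This gives (iii), and $A_H$ is uniquely restricted.

Summed over the $2n$ halves, the first step deletes at most $c$ edges, the second deletes at most $a$, and the third adds $N-a$ edges from outside $A$. Therefore
\begin{equation}\label{size}
\sum_H\big(|A_H|-a\big)\ge N-2a-c.
\end{equation}

Consider a chord of $A_H$ that is not a chord of $A$. One of its ends is outside $V(A)$ and is covered by $M\cap D_H$. As $D_H$ is induced, the other end is in $V(A)$. The edge of $M$ at the first end determines $H$. So there are at most $2an$ new chords, summed over all $H$.

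To count the chords that disappear, call $g\in A$ \emph{exposed} for $H$ if it meets a chord of $A$ in $D_H$. Since $D_H$ is an induced matching, an exposed edge meets only one such chord, and is not itself in $D_H$. Thus $g$ is exposed for exactly $d(g)$ halves, and when exposed it is not put back in the third step. Take a chord that meets $g,g'\in A$. It disappears with probability at least $1/2$ if one of $g,g'$ is exposed. If both are exposed, the probability is $3/4$ or $1$, according as they depend on different coins or on the same coin. Hence the expected number of chords that disappear, summed over $H$, is at least
\[
\sum_{\rm chords}\frac38\big(d(g)+d(g')\big)=\frac38\sum_{g\in A}d(g)^2\ge\frac{3c^2}{2a}.
\]
By the choice of $A$, we always have $|A_H|-\mu c(A_H)\le a-\mu c$. Summing over $H$, taking expectations and using (\ref{size}), we get
\[
N\le 2a+2\mu an+\Big(c-\frac{3\mu c^2}{2a}\Big)
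\le a\Big(2+2\mu n+\frac1{6\mu}\Big)=a\big(2+2\sqrt{n/3}\big).
\]
Since $f(M)\le N-a$, this proves (a).

(b) Counting the matchings of $K_{n,n}$ that have $n-j$ edges gives
\[
Z_{K_{n,n}}(\lambda)=n!\,\lambda^n\sum_{j=0}^n\binom nj\frac{\lambda^{-j}}{j!}
\le n!\,\lambda^n\sum_{j\ge0}\frac{(n/\lambda)^j}{j!^2}
\le n!\,\lambda^ne^{2\sqrt{n/\lambda}}.
\]
Let $s=\lceil\beta_nN\rceil$; we may assume $s\le N$. A perfect matching with $f(M)\le(1-\beta_n)N$ has a forcing set of size exactly $N-s$, and that set determines it. By (\ref{djpr}) with $\lambda=e^{-2}$, the number of matchings of size $N-s$ in $Q_n$ is at most
\[
\lambda^{s-N}Z_{Q_n}(\lambda)\le(n!)^{N/n}\exp\Big(\frac{2eN}{\sqrt n}-2s\Big)\le\Big(\frac{n!}{n^2}\Big)^{N/n}.
\]
Divide by $(n/e)^N$ and use $n!\le e\sqrt n\,(n/e)^n$. The proportion in question is then at most $(e/n^{3/2})^{N/n}$, which is at most $e^{-N/n}$ for $n\ge4$.
\end{pf}

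\section{Counting}

We now construct many perfect matchings with a prescribed forcing number. The main step is to find uniquely restricted matchings, of sizes up to $N/2$, that leave most of the remaining vertices in large subcubes. These subcubes can then be matched independently.

We use the symmetric chain decomposition of de Bruijn et al.~\cite{BTK} and Greene and Kleitman~\cite{GK}, in the following form. For $z\in\{0,1\}^m$ and $0\le i\le m$, let
\[
\pi_i(z)=\sum_{j=1}^i(2z_j-1),\qquad h(z)=\max_{0\le i\le m}\pi_i(z),
\]
and let $\ell(z)$ be the largest index at which the maximum is attained. If $\ell(z)<m$, then $z$ has a $0$ in position $\ell(z)+1$. Changing it to $1$ gives a string $z^+$ with $h(z^+)=h(z)+1$, whose maximum is first attained at $\ell(z)+1$. Conversely, a string with $h>0$ equals $z^+$ for exactly one $z$, found by changing the entry at its first maximum to $0$.

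So $\{0,1\}^m$ is partitioned into \emph{chains} $z,z^+,z^{++},\ldots$, each starting with $h=0$ and ending with $h=\pi_m$. A step raises $h$ by one and $\pi_m$ by two, so the first and last values of $\pi_m$ on a chain are negatives of each other. The number of chains is therefore $\binom m{\lfloor m/2\rfloor}$. Note also that
\[
p(z)=\big(h(z)+|z|\big)\bmod 2
\]
is constant on each chain.

Let $n=m+2+t$ with $m,t\ge1$, and put $T=2^{t-1}$. Write the vertices of $Q_n$ as $(z,x,y,v)$, where $z\in\{0,1\}^m$, $x,y\in\{0,1\}$ and $v\in\{0,1\}^t$. A \emph{fibre} is a copy of $Q_t$ obtained by fixing $(z,x,y)$. There are $N/T$ fibres. The \emph{block} of a chain $C$ is the set of vertices with $z\in C$. In this section, $H$ is the half $x=0$.

Suppose $C$ has first element $\check z$ and last element $\hat z$, and let $p$ be the value of $p(z)$ on $C$. Let $\Gamma_C$ be the following directed cycle in $Q_{m+2}$, which goes up one copy of $C$ and down another:
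\begin{align*}
&(\check z,0,p)\to\cdots\to(\hat z,0,p)\to(\hat z,p,1)\to(\hat z,1,1-p)\to\cdots\\
&\qquad\cdots\to(\check z,1,1-p)\to(\check z,1-p,0)\to(\check z,0,p).
\end{align*}
It has $2|C|+2$ arcs. Deleting the vertex $(\check z,1-p,0)$ leaves a directed path $P_C$ with $2|C|$ arcs.

The \emph{lift} of an arc $w\to w'$ consists of the $T$ edges $(w,v)(w',v)$ of $Q_n$ for which $(w,v)$ is even. The lift of $\Gamma_C$ is a perfect matching of the union of $2|C|+2$ fibres in the block of $C$. It contains the lift of $P_C$, which has $2|C|T$ edges. The number of edges of $D_H$ in the block is also $2|C|T$.

\begin{lem}\label{chains}
For each chain $C$, choose either the lift of $P_C$, or the set of edges of $D_H$ in the block of $C$, or the empty set. The union $A$ of the chosen sets is uniquely restricted.
\end{lem}

\begin{pf}
We apply Lemma~\ref{cut}. No arc of $P_C$ leads from $x=1$ to $x=0$, so (ii) holds. The only two vertices of $P_C$ that differ just in $x$ are the ends of the arc $(\hat z,0,1)\to(\hat z,1,1)$. The lift of this arc contains all edges of $D_H$ between the two fibres. As every edge of $D_H$ lies within a block, (iii) follows.

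For (i), fix $x\in\{0,1\}$. Every edge of $A$ inside the corresponding half has a \emph{lower} end $(z,x,y,v)$, with
\begin{equation}\label{parity}
y\equiv p(z)+x\pmod 2,
\end{equation}
and an \emph{upper} end. The upper end is either $(z^+,x,y,v)$ or, only when $\ell(z)=m$ and $y=0$, the vertex $(z,x,1,v)$. The lower ends are all even if $x=0$, and all odd if $x=1$. An alternating cycle in this half can therefore be traversed so that every edge of $A$ leads from its lower to its upper end. Each such step raises $|z|+y$ by one, so each of the other steps must lower $|z|+y$ by one. Thus $v$ is constant on the cycle, and $|z|+y$ is the same at all its lower ends. By (\ref{parity}), $h(z)$ has the same parity at all these lower ends.

Let $z$ and $z'$ be the first components of two consecutive lower ends. We claim that there is a position $q\le\ell(z)$ such that
\begin{equation}\label{drop}
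\pi_i(z')=\pi_i(z)\ \mbox{ for } i<q,\qquad \pi_i(z')<h(z)\ \mbox{ for } i\ge q.
\end{equation}
Suppose the upper end between them is $(z^+,x,y,v)$. Parity excludes $h(z')=h(z)+1$, so $z'\ne z^+$. Hence $z'$ arises from $z^+$ by changing a $1$ in some position $q$ to $0$. The two lower ends are distinct, so $q\ne\ell(z)+1$. Also $q>\ell(z)+1$ would give $h(z')=h(z)+1$. So $q\le\ell(z)$, and (\ref{drop}) holds because $\pi_i(z')=\pi_i(z^+)-2$ for $i\ge q$. Suppose instead that the upper end is $(z,x,1,v)$. Then $z'$ arises from $z$ by changing a $1$ in some position $q\le m=\ell(z)$ to $0$, and again (\ref{drop}) holds.

By (\ref{drop}), either $h(z')<h(z)$, or $h(z')=h(z)$ and $\ell(z')<\ell(z)$. The pair $(h,\ell)$ thus decreases lexicographically from each lower end to the next, which is impossible on a cycle.
\end{pf}

Choosing the lift of $P_C$ for every chain gives a uniquely restricted matching of size $2^{m+1}T=N/2$. By Diwan's theorem, every perfect matching that contains the lifts of all the cycles $\Gamma_C$ has forcing number exactly $N/2$. To reach the other values, we use only some of the cycles and make a small adjustment by switches.

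\begin{thm}\label{count}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. For every integer $k$ with
\[
\frac N2\le k\le\Big(1-\frac{e+\varepsilon}{\sqrt n}\Big)N,
\]
the number of perfect matchings of $Q_n$ with forcing number exactly $k$ is at least $(n/3)^k$ and at most $(4n)^k$.
\end{thm}

\begin{pf}
A forcing set of size $k$ is specified by $k$ even vertices and an edge at each of them. This gives the upper bound $2^Nn^k\le(4n)^k$.

For the lower bound, let $s=N-k$, $m=\lfloor\sqrt n\rfloor$ and $t=n-m-2$. Then $\beta_tN\le s\le N/2$. Call a perfect matching of $Q_t$ \emph{good} if its value of $u$ is less than $\beta_tT$. By Theorem~\ref{bounds}(b), there are at least $\frac12(t/e)^T$ good matchings.

List the chains as $C_1,\ldots,C_r$, and let $a_i=2T(|C_1|+\cdots+|C_i|)$, so that $a_0=0$ and $a_r=N/2$. Let $i$ be the largest index with
\[
a_i+2iT+\beta_tN\le s,
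\]
and let $j$ be the smallest index with $a_j\ge s$. Then $0\le i<j\le r$. A chain has at most $m+1$ elements, so $s-a_i$ and $a_j-s$ are both at most
\[
\Delta=2(m+1)T+2rT+\beta_tN=O(n^{-1/4}N).
\]
Here we used $N=2^{m+2}T$ and $r=O(2^m/\sqrt m)$.

Form a perfect matching $M$ as follows. Take the lifts of $\Gamma_{C_1},\ldots,\Gamma_{C_i}$, which have $a_i+2iT$ edges in all. In every fibre of the blocks of $C_{i+1},\ldots,C_j$, take a copy of one fixed good matching. Call the fibres not yet covered \emph{free}, and take an arbitrary good matching in each of them. The number $b$ of free fibres satisfies
\[
bT=N-(a_i+2iT)-2(a_j-a_i)\ge k-4\Delta.
\]
By (\ref{sub}), $u(M)\le a_i+2iT+\beta_tN\le s$.

In the blocks of $C_{i+1},\ldots,C_j$, the edges of $M$ come in pairs that differ only in the coordinate $x$. Switch these pairs one at a time. The resulting matching $M'$ contains all edges of $D_H$ in these blocks, as well as the lifts of $P_{C_1},\ldots,P_{C_i}$. By Lemma~\ref{chains}, $u(M')\ge a_j\ge s$. By Lemma~\ref{switch}, some matching along the way has $u=s$, and so has forcing number $k$.

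The switches do not touch the free fibres. Different choices in the free fibres therefore lead to different matchings with forcing number $k$. Their number is at least
\[
\big(2^{-1/T}t/e\big)^{bT}\ge\big(2^{-1/T}t/e\big)^{k-4\Delta}=\big((1-o(1))n/e\big)^k,
\]
since $\Delta\ln n=o(N)$ and $k\ge N/2$. This exceeds $(n/3)^k$ for large $n$.
\end{pf}

\section{Gaps}

Theorem~\ref{count} says nothing about the last $O(N/\sqrt n)$ values below $F(Q_n)$. To reach nearly all of them, we start from a matching with maximum forcing number and plant in it a small region where switches are guaranteed to lower the forcing number.

In this section, $n$ is sufficiently large. View $Q_n$ as two copies of $Q_{n-1}$ joined by \emph{vertical} edges, so that two vertices and one vertical edge lie \emph{over} each vertex of $Q_{n-1}$. Let $L_i$ be the set of vertices of $Q_{n-1}$ with $i$ ones, and put
\[
r=\lceil n^{2/3}\ln n\rceil,\qquad R=|L_r|.
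\]
Let $W$ be the set of vertices over $L_0\cup\cdots\cup L_{r+2}$, and let $G=Q_n-W$. Then $|W|\le2n^{r+2}$, while $R$ grows faster than any power of $n$.

\begin{lem}\label{gadget}
The subgraph induced by $W$ has perfect matchings $K$ and $K'$, connected by a sequence of switches, such that every perfect matching $M$ of $G$ satisfies
\[
u(M\cup K')\ge u(M\cup K)+R/2.
\]
\end{lem}

\begin{pf}
We first find a matching $P$ in the subgraph of $Q_{n-1}$ induced by $L_r\cup L_{r+1}\cup L_{r+2}$, such that $u(P)=o(R)$ and only $o(R)$ vertices of $L_r\cup L_{r+1}$ are uncovered. Keep each edge of this subgraph independently with probability $\rho=2(\ln n)/n$.

The two sides of the subgraph have sizes $|L_{r+1}|\le(n/r)R$ and $|L_r\cup L_{r+2}|\le2(n/r)^2R$. A uniquely restricted matching is determined by its vertex set. So for $s=\lceil6R/\ln n\rceil$, the expected number of uniquely restricted matchings of $Q_{n-1}$ that consist of $s$ kept edges is at most
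\[
\binom{|L_{r+1}|}{s}\binom{|L_r\cup L_{r+2}|}{s}\rho^s
\le\Big(\frac{2e^2\rho\,n^3R^2}{r^3s^2}\Big)^s\le\Big(\frac e3\Big)^{2s}=o(1).
\]

For $z\in L_i$ with $i\in\{r,r+1\}$, call a neighbour $y\in L_{i+1}$ \emph{private} if $zy$ is the only kept edge between $y$ and $L_i$. Each of the $n-1-i$ candidates is private with probability $\rho(1-\rho)^i=(1-o(1))\rho$, independently of the others. Thus $z$ has no private neighbour with probability at most $n^{-2+o(1)}$. Since $|L_r\cup L_{r+1}|\le nR$, Markov's inequality shows that with probability $1-o(1)$ there are at most $R/\sqrt n$ such vertices $z$.

Fix an outcome with this property in which no $s$ kept edges form a uniquely restricted matching. Match each vertex of $L_r$ to a private neighbour, if it has one. Then do the same for the vertices of $L_{r+1}$ that are still uncovered. This gives the required matching $P$.

Let $K$ consist of both copies of $P$, together with the vertical edges on the rest of $W$. Let $K'$ consist of all vertical edges in $W$. One switch for each edge of $P$ turns $K$ into $K'$.

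Now take a largest uniquely restricted subset of $M\cup K$. Delete its edges in the two copies of $P$, of which there are at most $2u(P)=o(R)$. Delete also its vertical edges over $L_{r-1}\cup L_r\cup L_{r+1}$. There are $o(R)$ of these, by the choice of $P$ and because $|L_{r-1}|=o(R)$. What remains is a subset of $M\cup K'$ that covers no vertex over these three levels. Add the $R$ vertical edges over $L_r$. Each is a component of the subgraph induced by the covered vertices, so the new set is still uniquely restricted. Its size is $u(M\cup K)+R-o(R)$.
\end{pf}

We also need to move between perfect matchings of $G$ in small steps. For the whole hypercube, Hartarsky et al.~\cite{HLT} showed that alternating cycles of length $O(n)$ suffice. For $G$ we use the standard argument that expansion gives short augmenting paths.

\begin{lem}\label{repair}
If a matching $J$ of $G$ leaves $d$ vertices uncovered, then $G$ has a perfect matching $M$ with $|M\triangle J|=O(dn^2)$.
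\end{lem}

\begin{pf}
Let $U=\bigcup_{i\ge r+3}L_i$, and let $S\subseteq U$ with $|S|\le|U|/2$. Let $B$ be the set of vertices of $U\setminus S$ with a neighbour in $S$, and write $S_i=S\cap L_i$ and $B_i=B\cap L_i$. By the edge-isoperimetric inequality~\cite{H}, a set $S$ containing at most half the vertices of a hypercube has at least $|S|$ edges leaving it. Here each such edge ends in $B$ or starts in $S_{r+3}$, so
\[
|S|\le n|B|+n|S_{r+3}|.
\]
For $r+3\le i\le n/4$, counting edges from $S_i$ to $L_{i+1}$ gives
\[
|S_i|\le\frac{i+1}{n-1-i}\big(|S_{i+1}|+|B_{i+1}|\big)\le\frac12\big(|S_{i+1}|+|B_{i+1}|\big).
\]
Iterating, we get $|S_{r+3}|\le|B|+2^{-n/5}|S|$, and hence $|B|\ge|S|/(3n)$.

Each side of the bipartite graph $G$ has exactly one vertex over each vertex of $U$. The neighbours of the set over $S$ on one side are the vertices over $S\cup B$ on the other. So any set $X$ of at most half the vertices of one side has at least $(1+\frac1{3n})|X|$ neighbours, and any larger subset of that side has at least $|X|$.

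It suffices to show that a matching $J$ that is not perfect has an augmenting path of length $O(n^2)$. Direct the edges of $J$ from odd to even vertices, and all other edges of $G$ from even to odd. Take an uncovered even vertex $x$ and an uncovered odd vertex $y$. Let $X_i$ be the set of even vertices reachable from $x$ in at most $2i$ steps. Every neighbour of $X_i$ is reachable in at most $2i+1$ steps. If one of them is uncovered, we have an augmenting path. Otherwise their partners in $J$ all lie in $X_{i+1}$.

By expansion, within $O(n^2)$ steps we either find an augmenting path or reach more than half the odd vertices. Similarly, working backwards from $y$, either we find an augmenting path of length $O(n^2)$, or more than half the odd vertices can reach $y$ in $O(n^2)$ steps. If neither search finds a path, the two sets of odd vertices intersect. This gives a directed path of length $O(n^2)$ from $x$ to $y$, which is augmenting.
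\end{pf}

\begin{thm}\label{gaps}
For all sufficiently large $n$, every integer $k$ with
\[
2^{n-2}\le k\le F(Q_n)-\exp\big(2n^{2/3}\ln^2n\big)
\]
is the forcing number of a perfect matching of $Q_n$.
\end{thm}

\begin{pf}
Let $s=N-k$. By Theorem~\ref{count}, we may assume $s\le3N/\sqrt n$. Take $K$ and $K'$ from Lemma~\ref{gadget}. For a matching $J$ of $G$, put $\psi(J)=u(J\cup K)$. By (\ref{sub}), $|\psi(J)-\psi(J')|\le|J\triangle J'|$.

Take a perfect matching of $Q_n$ with forcing number $F(Q_n)$. Its edges inside $G$ leave at most $|W|$ vertices of $G$ uncovered. By Lemma~\ref{repair} and (\ref{sub}), $G$ has a perfect matching $M_0$ with
\[
\psi(M_0)\le N-F(Q_n)+O(n^2|W|)\le s,
\]
since $n^2|W|\le\exp\big((1+o(1))n^{2/3}\ln^2n\big)$. On the other hand, the set $M_1$ of all vertical edges of $G$ contains an induced matching with at least $N/2-|W|$ edges. So $\psi(M_1)>s$.

Change $M_0$ into $M_1$ by working round the cycles of $M_0\triangle M_1$ in turn, removing or adding one edge at a time, so that at most four vertices are uncovered at any moment. Apply Lemma~\ref{repair} to each intermediate matching. We get a sequence of perfect matchings of $G$, from $M_0$ to $M_1$, in which consecutive terms differ in $O(n^2)$ edges. The last term $M$ with $\psi(M)\le s$ then has $\psi(M)\ge s-O(n^2)\ge s-R/2$. By Lemma~\ref{gadget},
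\[
u(M\cup K)\le s\le u(M\cup K').
\]
Lemma~\ref{switch} now gives a perfect matching with $u=s$, and its forcing number is $k$.
\end{pf}

Two questions are not settled by these arguments. Theorem~\ref{bounds} places $\sqrt n\,(1-F(Q_n)/N)$ between $\sqrt3/2-o(1)$ and $e+o(1)$, but we do not know whether it has a limit, or whether a typical perfect matching gives the same constant as an extremal one. We also do not know whether the forcing numbers fill the entire interval from $2^{n-2}$ to $F(Q_n)$. Planting the matching $K$ may itself lower the forcing number, and this is why Theorem~\ref{gaps} stops short of the maximum.

\begin{thebibliography}{99}

\bibitem{AMM} P. Adams, M. Mahdian and E. S. Mahmoodian, On the forced matching numbers of bipartite graphs, Discrete Math. 281 (2004) 1--12.

\bibitem{AHM} P. Afshani, H. Hatami and E. S. Mahmoodian, On the spectrum of the forced matching number of graphs, Australas. J. Combin. 30 (2004) 147--160.

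\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, Nieuw Arch. Wiskunde (2) 23 (1951) 191--193.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, Independent sets, matchings, and occupancy fractions, J. London Math. Soc. 96 (2017) 47--66.

\bibitem{D} A. A. Diwan, The minimum forcing number of perfect matchings in the hypercube, Discrete Math. 342 (2019) 1060--1062.

\bibitem{E} G. P. Egorychev, The solution of van der Waerden's problem for permanents, Adv. Math. 42 (1981) 299--305.

\bibitem{Fa} D. I. Falikman, Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix, Math. Notes 29 (1981) 475--479.

\bibitem{GHL} M. C. Golumbic, T. Hirst and M. Lewenstein, Uniquely restricted matchings, Algorithmica 31 (2001) 139--154.

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, J. Combin. Theory Ser. A 20 (1976) 80--88.

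\bibitem{HKZ} F. Harary, D. J. Klein and T. P. \v{Z}ivkovi\'c, Graphical properties of polyhexes: perfect matching vector and forcing, J. Math. Chem. 6 (1991) 295--306.

\bibitem{H} L. H. Harper, Optimal assignments of numbers to vertices, J. Soc. Indust. Appl. Math. 12 (1964) 131--135.

\bibitem{HLT} I. Hartarsky, L. Lichev and F. Toninelli, Local dimer dynamics in higher dimensions, arXiv:2304.10930.

\bibitem{LDZ} Q. Liu, A. A. Diwan and H. Zhang, Graphs with large maximum forcing number, arXiv:2512.22761.

\bibitem{PK} L. Pachter and P. Kim, Forcing matchings on square grids, Discrete Math. 190 (1998) 287--294.

\bibitem{R} M. E. Riddle, The minimum forcing number for the torus and hypercube, Discrete Math. 245 (2002) 283--292.

\bibitem{SZ} Q. Shi and H. Zhang, Minimum forcing numbers of perfect matchings of circular and prismatic graphs, arXiv:2502.10981.

\bibitem{TZ} J. Tian and H. Zhang, The minimum forcing number of graphs and involutory weighted adjacency matrices, arXiv:2611.11813.

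\end{thebibliography}

\end{document}
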